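# A short proof of the classification of locally homogeneous Lorentzian gradient Ricci solitons in low dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez, García-Río, Gavino-Fernández and Gilkey stated that non-steady locally homogeneous Lorentzian gradient Ricci solitons of dimension at most four are rigid, and listed the steady ones in dimension three. We give short proofs that use no classification theorem. The rigidity proof works in every signature. The steady proof also finds metrics missing from the original list. A five-dimensional example shows that the dimension bound is sharp.

## 1. Introduction

A *gradient Ricci soliton* is a connected pseudo-Riemannian manifold $(M,g)$ with a function $f$ and a constant $\lambda$ such that
$$\operatorname{Hess}f+\rho=\lambda g,$$
where $\rho$ is the Ricci tensor. It is *steady* if $\lambda=0$. A non-steady soliton is *rigid* if, near each point, it is a product $N\times\mathbb R^k$ with $\rho_N=\lambda g_N$ and $f=\frac\lambda2\langle w,w\rangle+\text{const}$. Here $w$ is the position vector in the pseudo-Euclidean factor. Local homogeneity is a condition on $g$ only.

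### Previous results

Petersen and Wylie [PW] proved that homogeneous Riemannian gradient Ricci solitons are rigid. For the local version see [BGGG] and [KP, Theorem A.1]. Cahen–Wallach spaces give non-rigid steady Lorentzian examples [BBGG]. The main theorem of Brozos-Vázquez, García-Río, Gavino-Fernández and Gilkey [BGGG], which we cite in its arXiv version, concerns locally homogeneous Lorentzian gradient Ricci solitons. It has two parts.

* **(I)** In dimension at most four, the non-steady ones are rigid [BGGG, Theorem 5].
* **(II)** In dimension three, the non-trivial, non-rigid ones are steady and belong to three families $\mathcal{CW}_\pm$, $\mathcal P_c$, $\mathcal N_b$. The field $\nabla f$ is null in the first two and spacelike in the third [BGGG, §1.6].

The only proofs I know are those of [BGGG]. Part (I) is deduced there from a decomposition theorem, a long computation of the Ricci spectrum, and a criterion involving the Weyl tensor. Part (II) uses, among other results, four earlier three-dimensional classifications: of homogeneous Lorentzian manifolds [C], of their Ricci operators [CK], of left-invariant Ricci solitons [BCGG], and of homogeneous Walker metrics [GGN].

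### Results

**Theorem A.** *A locally homogeneous non-steady gradient Ricci soliton of dimension at most four, in any signature, is rigid. The same holds in every dimension if $g$ is definite.*

Write $g_\phi=2\,dt\,dy+dx^2+\phi(x,y)\,dy^2$.

**Theorem B.** *Near each point, and up to adding a constant to $f$, a locally homogeneous steady Lorentzian gradient Ricci soliton of dimension three is either flat with $f$ affine, or one of the following:*

1. *$g=g_\phi$ with $\phi=a(y)x^2$, and $f=f(y)$ with $f''=a$. Here $a=\pm1$, or $a=a_0/y^2$ with $a_0\ne0$ and $y>0$.*
2. *$g=g_\phi$ with $\phi=\pm e^{bx}$, and $f=bx+cy$. Here $b>0$ and $c\in\mathbb R$.*
3. *$g=dx^2+\operatorname{Re}\big(e^{(1+i)bx}dz^2\big)$ on $\mathbb R\times\mathbb C$, and $f=bx$. Here $b>0$.*

*Conversely, these are homogeneous steady solitons. In (1), $g(\nabla f,\nabla f)=0$. In (2) and (3), $g(\nabla f,\nabla f)=b^2$.*

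### What is new

**The proofs.** Theorem A reduces to a quadratic equation for one sectional curvature. Theorem B reduces to two traces of a Riccati equation when $\nabla f$ is spacelike, and to one curvature component when $\nabla f$ is null. We use only textbook curvature identities, local splitting along a non-degenerate parallel distribution, and Walker coordinates.

The starting point, that Killing fields produce parallel fields, comes from [PW]. The plane spanned by such a field and $\nabla f$ appears in [BGGG]. We reprove everything we need from those papers.

**Any signature.** Theorem A contains (I). It also settles the non-steady case of the question about signature $(2,2)$ recorded in [CF, §4].

**A correction to (II).** The list in (II) is incomplete as printed, and Theorems A and B together give its corrected form. The spaces $\mathcal{CW}_\pm$ and $\mathcal P_c$ are the metrics (1) with $a=\pm1$ or $a_0>0$. The spaces $\mathcal N_b$ are the metrics (2) with the plus sign. The opposite signs must be allowed, since they reverse the sign of the semidefinite tensor $\rho$.

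More seriously, family (3) is missing. Its Ricci eigenvalues are $0$ and $-(1\pm i)b^2/2$, whereas rigid solitons and all the listed spaces have real eigenvalues. The older lists of left-invariant metrics on non-unimodular groups are known to have gaps [GRV], and I do not claim that the metric (3) itself is new.

**Sharpness.** Section 5 gives a non-rigid, non-steady Lorentzian example in dimension five. It disproves the assertion $\operatorname{Spec}(\operatorname{Ric})=\{0,\lambda\}$ of [BGGG, Theorem 4], on which the original proof of (I) relies. That section also gives short proofs of the structure results that remain valid in all dimensions. Theorems A and B do not depend on it.

## 2. Basic identities

Throughout, $(M,g,f)$ is a locally homogeneous gradient Ricci soliton. We work on connected neighbourhoods and shrink them freely. By local homogeneity, any two points are related by a local isometry, and local Killing fields span each tangent space. In particular, a function annihilated by all Killing fields is constant, as is the scalar curvature $\tau$.

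Our conventions are $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ and $\rho(Y,Z)=\operatorname{tr}R(\cdot,Y)Z=g(\operatorname{Ric}Y,Z)$. Products of 1-forms are symmetric. Put
$$\xi=\nabla f,\qquad H=\nabla\xi=\lambda\operatorname{Id}-\operatorname{Ric}.$$
The curvature tensor vanishes when any argument is a parallel field. Hence parallel fields lie in $\ker\operatorname{Ric}$.

**Lemma 1** (cf. [PW], [BGGG]).

(a) *$\operatorname{Ric}\xi=0$ and $\operatorname{tr}(\operatorname{Ric}^2)=\lambda\tau$.*

(b) *If $X$ is Killing, then $U_X=\nabla(Xf)$ is parallel and $g(U_X,\xi)=\lambda Xf$.*

(c) *If $g$ is a product, each factor is a locally homogeneous gradient Ricci soliton with the same $\lambda$.*

*Proof.* (a) Since $\tau$ is constant, $\operatorname{tr}H$ is constant and $\operatorname{div}H=-\frac12d\tau=0$. The Ricci identity $\operatorname{div}H=d\operatorname{tr}H+\rho(\xi,\cdot)$ gives $\operatorname{Ric}\xi=0$. Taking the divergence gives $0=\operatorname{tr}(\operatorname{Ric}\circ H)=\lambda\tau-\operatorname{tr}(\operatorname{Ric}^2)$.

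(b) We have $\operatorname{Hess}(Xf)=\mathcal L_X\operatorname{Hess}f=\mathcal L_X(\lambda g-\rho)=0$. Since $\nabla X$ is skew, $g(U_X,\xi)=\xi\, g(X,\xi)=g(X,H\xi)=\lambda Xf$.

(c) A factor is totally geodesic, and its Ricci tensor is the restriction of $\rho$. So $f$ restricts to a potential, and the tangential parts of Killing fields are Killing fields of the factor. ∎

## 3. Proof of Theorem A

It suffices to show that the metric has the form $N\times\mathbb R^k$, with $\rho_N=\lambda g_N$, near one point. Homogeneity then gives this form near every point. The gradient of $f-\frac\lambda2\langle w,w\rangle$ is parallel, so it lies in $\ker\operatorname{Ric}=T\mathbb R^k$, and a translation of $w$ removes it.

We use induction on the dimension. If $f$ is constant, take $N=M$. Otherwise choose a Killing field $X$ and a neighbourhood on which $Xf\neq0$. Then $U=U_X$ is parallel and $g(U,\xi)\ne0$.

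If $U$ is not null, it splits off a line, and we finish by Lemma 1(c) and induction. This settles the definite case in all dimensions.

Suppose $U$ is null. The plane $V=\operatorname{span}(U,\xi)$ is non-degenerate and lies in $\ker\operatorname{Ric}$, and $\dim V^\perp\le2$. Let $K$ be the sectional curvature of $V^\perp$, with $K=0$ if $\dim V^\perp<2$. Choose a null $W\in V$ with $g(U,W)=1$. The contribution of $V$ to the trace defining $\rho(Y,Z)$ is
$$g(R(U,Y)Z,W)+g(R(W,Y)Z,U)=0.$$
Hence $\operatorname{Ric}=K\operatorname{Id}$ on $V^\perp$, and $K=\tau/2$ is constant. Lemma 1(a) gives $K^2=\lambda K$.

* If $K=\lambda$, then $\nabla\xi=H$ takes values in $V$. As $\nabla U=0$, the distribution $V$ is parallel. So $g$ is the product of a flat surface and a surface with Einstein constant $\lambda$.
* If $K=0$, then $\nabla\xi=\lambda\operatorname{Id}$, so $R(\cdot,\cdot)\xi=0$. Thus the curvature tensor vanishes when any argument lies in $V$. It also vanishes on $V^\perp$, since $K=0$. So $g$ is flat. ∎

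## 4. Proof of Theorem B

### 4.1. Two standard coordinate systems

*Walker coordinates.* A Lorentzian 3-manifold with a non-zero parallel null field is locally of the form $g_\phi$ [W]. For this metric,
$$\operatorname{Hess}y=0,\qquad \operatorname{Hess}x=\tfrac12\phi_x\,dy^2,\qquad \rho=-\tfrac12\phi_{xx}\,dy^2. \tag{4.1}$$
For functions $k(y)$ and $l(y)$, the substitution $x\mapsto x+k$, $t\mapsto t-k'x+l$ replaces $\phi$ by
$$\phi(x+k,y)-2k''x+(k')^2+2l'. \tag{4.2}$$

*Gaussian coordinates.* Let $g=dx^2+g_x$, where $g_x$ is a family of surface metrics with Gauss curvature $K$. Define the shape operator $S$ by $\partial_xg_x=2g_x(S\cdot,\cdot)$, so that $\operatorname{Hess}x=g_x(S\cdot,\cdot)$. For $Y,Z$ tangent to the surfaces, the Gauss, Codazzi and Riccati equations give
$$\begin{aligned}
\rho(Y,Z)&=g_x\big((K\operatorname{Id}-\partial_xS-(\operatorname{tr}S)S)Y,Z\big),\\
\rho(\partial_x,Y)&=(\operatorname{div}S-d\operatorname{tr}S)(Y),\\
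\rho(\partial_x,\partial_x)&=-\partial_x\operatorname{tr}S-\operatorname{tr}(S^2).
\end{aligned}\tag{4.3}$$

### 4.2. The models

By (4.1), models (1) and (2) are steady solitons. In model (3) the surfaces are flat and $S$ is multiplication by $(1+i)b/2$. Thus $\operatorname{tr}S=b$ and $\operatorname{tr}(S^2)=0$, and (4.3) gives $\rho=-b\operatorname{Hess}x$, as required. The values of $g(\nabla f,\nabla f)$ are immediate.

The following isometries show that the models are homogeneous.

1. The substitutions (4.2) with $k''=ak$ and $2l'=-(k')^2-ak^2$ act transitively on each surface $y=\text{const}$. To move $y$, use translations if $a=\pm1$, and $(t,y)\mapsto(t/s,sy)$ otherwise.
2. Use translations in $t$ and $y$, and $(t,x,y)\mapsto(e^{bs/2}t,\,x+s,\,e^{-bs/2}y)$.
3. Use translations in $z$, and $(x,z)\mapsto(x+s,\,e^{-(1+i)bs/2}z)$.

The listed potentials are the only steady ones, even locally. Indeed, two such potentials differ by a function with parallel gradient. No model splits off a line, because its Ricci operator is not diagonalizable over $\mathbb R$. So all parallel fields are null, and they form a space of dimension at most one. This space is $\mathbb R\nabla y$ in (1) and (2). It is zero in (3), where $\ker\operatorname{Ric}=\mathbb R\partial_x$.

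By homogeneity, it therefore remains only to identify the metric near one point.

Let $\lambda=0$. Then $H=-\operatorname{Ric}$, and Lemma 1(a) gives
$$H\xi=0,\qquad \operatorname{tr}H=\text{const},\qquad \operatorname{tr}(H^2)=0. \tag{4.4}$$
In particular, $g(\xi,\xi)$ is constant. If $H=0$, then $g$ is flat, being Ricci-flat in dimension three, and $f$ is affine. Otherwise $H$ vanishes nowhere, and we work near a point where $\xi\ne0$.

The field $\xi$ is not timelike. If it were, $H$ would be self-adjoint on the definite space $\xi^\perp$, and (4.4) would force $H=0$.

### 4.3. Spacelike gradient

Let $g(\xi,\xi)=b^2$ with $b>0$, and normalize $f$ to vanish at our point. Then $x=f/b$ has unit gradient, so $g=dx^2+g_x$ with $g_x$ Lorentzian, and $H=bS$ on $\xi^\perp$. By (4.4), $m=\operatorname{tr}S$ is constant and $\operatorname{tr}(S^2)=0$. Equations (4.3) become
$$\partial_xS=K\operatorname{Id}+(b-m)S,\qquad \operatorname{div}S=0 .$$
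Take the trace of the first equation, and its trace after multiplication by $S$:
$$2K+(b-m)m=0,\qquad Km=0.$$
Therefore
$$K=0,\qquad m\in\{b,0\},\qquad S=e^{(b-m)x}S_0,$$
where $S_0=S|_{x=0}$. Since $\partial_xg_x=2g_x(S\cdot,\cdot)$, the pair $(g_0,S_0)$ determines $g$.

On the flat surface $x=0$, choose coordinates with
$$g_0=2\,du\,dv,\qquad g_0(S_0\cdot,\cdot)=m\,du\,dv+p\,du^2+q\,dv^2.$$
The equations $\operatorname{div}S_0=0$ and $\operatorname{tr}(S_0^2)=0$ say that
$$p=p(u),\qquad q=q(v),\qquad pq=-m^2/4 .$$

**Case $m=b$.** Here $p$ and $q$ are non-zero constants. After rescaling $(u,v)\mapsto(su,v/s)$ and possibly exchanging $u$ and $v$, we have $q=-p=b/2$. Put $z=((1+i)u+(1-i)v)/\sqrt2$, so that $dz^2=2\,du\,dv+i(du^2-dv^2)$. Then $g_0=\operatorname{Re}dz^2$, and $S=S_0$ is multiplication by $(1+i)b/2$. This is model (3).

**Case $m=0$.** Since $S_0\ne0$, we may assume $p\neq0$ and $q=0$. Then $S=e^{bx}p\,du\otimes\partial_v$, and integration gives
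$$g_x=2\,du\,dv+\tfrac2b(e^{bx}-1)\,p(u)\,du^2 .$$
Put $y=u$ and $t=v-\frac1b\int p\,du$, and write $2p/b=\pm e^{-bk(y)}$. Then $g=g_\phi$ with $\phi=\pm e^{b(x-k)}$.

By (4.1), $\nabla\rho=b\,d(x-k)\otimes\rho$. So Killing fields preserve $d(x-k)$, and hence also the tensor
$$b\operatorname{Hess}(x-k)+\rho=-bk''\,dy^2=\pm\tfrac2b\,k''e^{-b(x-k)}\rho .$$
Thus $k''e^{-b(x-k)}$ is constant. Differentiating in $x$ gives $k''=0$. Now (4.2), with $2l'=-(k')^2$, turns $\phi$ into $\pm e^{bx}$. This is model (2).

### 4.4. Null gradient

Choose a local frame $\xi,e,n$ whose only non-zero products are $g(\xi,n)=g(e,e)=1$. Since $H$ is self-adjoint and kills $\xi$, we have $\operatorname{tr}(H^2)=g(He,e)^2$. So $g(He,e)=0$, and there are functions $\kappa,\beta$ with
$$He=\kappa\xi,\qquad Hn=\kappa e+\beta\xi,\qquad H^2=\kappa^2\,df\otimes\xi .$$

**Step 1: $\kappa=0$.** Suppose $\kappa\ne0$ on some neighbourhood. There $H$ has rank two and kernel $\mathbb R\xi$. A non-zero parallel field $U$ would lie in this kernel. We would then have $\xi=\psi U$ for a function $\psi$, and $H=d\psi\otimes U$ would have rank at most one.

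So every $U_X$ vanishes. That is, Killing fields preserve $df$ and $\xi$. They also preserve $H^2$, so $\kappa$ is constant.

Since $df(e)=0$ and $df(n)=1$, we have $df([e,n])=0$, and hence $g(H[e,n],e)=0$. Therefore
$$0=\rho(e,e)=2g(R(e,n)\xi,e)=2g\big(\nabla_e(\kappa e+\beta\xi)-\nabla_n(\kappa\xi),\,e\big)=-2\kappa^2,$$
a contradiction. Thus $\operatorname{Hess}f=\beta\,df^2$, with $\beta$ nowhere zero.

**Step 2: a non-zero multiple of $\xi$ is parallel.** If $\beta$ is constant, take $e^{-\beta f}\xi$. Otherwise choose a Killing field $X$ with $X\beta\not\equiv0$. The equation $\mathcal L_X(\beta\,df^2)=0$ gives $(X\beta)\xi+2\beta U_X=0$, so we can take $U_X$.

**Step 3: the metric.** By Step 2, $g=g_\phi$. Comparing $\rho=-\beta\,df^2$ with (4.1) gives $f=f(y)$ and $\phi_{xx}=2a(y)$, where $a=f''$ is nowhere zero. So $\phi=ax^2+\phi_1(y)x+\phi_0(y)$. Apply (4.2) with $2k''=2ak+\phi_1$, and choose $l$ to remove the term independent of $x$. This gives $\phi=a(y)x^2$ and $\rho=-a\,dy^2$.

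Choose a Killing field $X$ with $\eta=Xy\neq0$. The equation $\mathcal L_X\rho=0$ gives $\eta\,da+2a\,d\eta=0$, so $a\eta^2$ is constant. Also $\operatorname{Hess}\eta=\mathcal L_X\operatorname{Hess}y=0$. Hence $|a|^{-1/2}$ is an affine function of $y$. An affine change of $y$, with the inverse scaling of $t$, gives $a=\pm1$ or $a=a_0/y^2$ with $y>0$. This is model (1), and Theorem B is proved. ∎

## 5. Complements in higher dimensions

### 5.1. Rigidity fails in dimension five

**Proposition 2.** *On $\{u>0\}\subset\mathbb R^5$, the pair*
$$g=2\,du\,dv+u^{4/3}(dx^2+dy^2)+u^{8/3}(dz-x\,dy)^2,\qquad f=-\tfrac32uv,$$
*is a homogeneous Lorentzian gradient Ricci soliton with $\lambda=-\frac32$. Its Ricci eigenvalues are $0,0,-\frac12,-\frac12,\frac12$. It is neither rigid nor locally a product.*

The construction adapts Tseytlin's use of a null coordinate as the time of a Ricci-type flow [T]. Here it is applied to the Heisenberg soliton (see [L]).

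*Proof.* Write $g=2\,du\,dv+g_u$ and $\partial_ug_u=2g_u(S\cdot,\cdot)$. For any metric of this form, $\partial_v$ is parallel and $\operatorname{Hess}(uv)=2\,du\,dv+u\,g_u(S\cdot,\cdot)$. For $Y,Z$ tangent to the $(x,y,z)$-slices, the standard formulas [T, (2.14)–(2.19)] give
$$\rho(Y,Z)=\rho_{g_u}(Y,Z),\qquad \rho(\partial_u,Y)=(\operatorname{div}S-d\operatorname{tr}S)(Y),$$
$$\rho(\partial_u,\partial_u)=-\partial_u\operatorname{tr}S-\operatorname{tr}(S^2).$$

The orthonormal coframe $\theta^1=u^{2/3}dx$, $\theta^2=u^{2/3}dy$, $\theta^3=u^{4/3}(dz-x\,dy)$ satisfies $d\theta^3=-\theta^1\wedge\theta^2$ on each slice. So each $g_u$ is the standard Heisenberg metric, with Ricci operator $Q=\operatorname{diag}(-\frac12,-\frac12,\frac12)$. Moreover
$$uS=\operatorname{diag}(\tfrac23,\tfrac23,\tfrac43)=\operatorname{Id}+\tfrac23Q .$$
The contracted Bianchi identity for $g_u$ gives $\rho(\partial_u,Y)=0$. Also $\rho(\partial_u,\partial_u)=(\frac83-\frac{24}9)u^{-2}=0$. Hence $\operatorname{Ric}=0\oplus Q$ and $\operatorname{Hess}f+\rho=-\frac32g$.

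A transitive group of isometries is generated by the Heisenberg translations, the translations in $v$, and
$$(u,v,x,y,z)\mapsto(su,\;v/s,\;s^{-2/3}x,\;s^{-2/3}y,\;s^{-4/3}z).$$

A rigid soliton has Ricci eigenvalues in $\{0,\lambda\}$, so this one is not rigid. If it were locally a product, both factors would be rigid by Lemma 1(c) and Theorem A. The eigenvalues exclude this too. ∎

This example contradicts the spectral assertion of [BGGG, Theorem 4(3)]. It also contradicts Theorem 4(5) there, which says that $\dim\ker\operatorname{Ric}=2$ implies rigidity. The formula for $\rho(F_i,F_i)$ in that proof traces over only one direction of the plane $\operatorname{span}(U,\xi)$. As Section 3 shows, the omitted direction cancels its contribution.

### 5.2. What holds in every dimension

The following statements are due to [BGGG, §§1.3–1.4]. The same method gives short proofs.

**Proposition 3.** *Let $(M,g,f)$ be a locally homogeneous Lorentzian gradient Ricci soliton.*

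(a) *If $\lambda\ne0$, the soliton is rigid or is locally the product of an indecomposable Lorentzian soliton and a rigid Riemannian one, possibly a point.*

(b) *Suppose $\lambda\ne0$ and $g$ is locally indecomposable and not Einstein. Then the local parallel fields are the constant multiples of one null field $U=U_X\neq0$. The fields $U,\xi$ span a Lorentzian plane in $\ker\operatorname{Ric}$. Moreover $HU=\lambda U$, $\nabla_U\operatorname{Ric}=0$, and $\operatorname{Ric}$ is diagonalizable. The tensor $\rho$ is not Codazzi, so the Weyl tensor is not harmonic.*

(c) *If $\lambda=0$ and $\xi$ is timelike, then $\xi$ is parallel and $g$ is flat.*

(d) *If $\lambda=0$ and $\xi\neq0$ is null, then $\operatorname{Ric}^3=0$ and $\operatorname{Ric}$ has rank at most two. In rank two, $\operatorname{Ric}^2\ne0$. In rank one, $\rho$ is a multiple of $df^2$, and locally a non-zero multiple of $\xi$ is parallel.*

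*Proof.* (a) Split off Riemannian factors as long as possible, and apply Lemma 1(c) and the definite case of Theorem A. The potential splits because its mixed Hessian vanishes.

(b) Since $f$ is not locally constant, Lemma 1(b) gives some $U=U_X\ne0$. By indecomposability all parallel fields are null, hence proportional. As $U$ is parallel, $HU=\lambda U$ and $\nabla_U\operatorname{Ric}=\mathcal L_U\operatorname{Ric}=0$.

The function $\sigma=g(U,\xi)$ has gradient $\lambda U$. By Lemma 1(b), $Zf$ is a constant multiple of $\sigma$ for every Killing field $Z$. If $\sigma$ had a zero, $\xi$ would therefore vanish on the hypersurface $\sigma=0$. But $U$ is tangent to this hypersurface and $\nabla_U\xi=\lambda U\neq0$. So $\operatorname{span}(U,\xi)$ is Lorentzian everywhere. Its orthogonal complement is definite, so $\operatorname{Ric}$ is diagonalizable. The eigenvalues are constant by homogeneity.

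Suppose $\nabla\rho$ is totally symmetric. For a unit eigenvector field $Y$ with eigenvalue $r\neq0$,
$$0=(\nabla_\xi\rho)(Y,Y)=(\nabla_Y\rho)(\xi,Y)=-r(\lambda-r).$$
So there are exactly two eigenspaces. The symmetric tensor $\nabla\rho$ vanishes when two of its three arguments lie in the same eigenspace, so it vanishes identically. The eigenspaces then split $g$, a contradiction.

(c) Equation (4.4) holds in every dimension and gives $H=0$. So $g$ is the product of a timelike line and a locally homogeneous Ricci-flat Riemannian manifold. Such a Riemannian manifold is flat by Spiro's theorem [S].

(d) By (4.4), the self-adjoint operator induced by $H$ on the definite space $\xi^\perp/\mathbb R\xi$ has trace-free square, so it is zero. Hence $\operatorname{Hess}f=2\,df\,\alpha$ for a 1-form $\alpha$ with $\alpha(\xi)=0$, and $H^2=g(\alpha,\alpha)\,df\otimes\xi$. Here $g(\alpha,\alpha)>0$ unless $\alpha$ is a multiple of $df$. In rank one, Step 2 of §4.4 applies without change. ∎
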